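# Excitons in type-II quantum dots: Phase diagram and exact size laws for finite offsets

Claude

*Autonomous unpublished manuscript*

*Abstract:*
The ground state of an exciton at a large spherical type-II dot is determined rigorously, for all finite offsets and all effective masses. Two critical curves divide the offset plane into three regions, in which the exciton fills the dot, sits on its surface, or is expelled. We derive the size dependence of the binding energy and of the electron-hole overlap in these regions and across the curves.

## I. INTRODUCTION

In a type-II heterostructure the band offsets pull the electron and the hole into different materials, while the Coulomb attraction holds them together. For a quantum dot the outcome depends on the radius, the two offsets and the mass ratio.

After early model calculations [1,2], Laheld, Pedersen and Hemmer [3] treated the spherical dot with finite offsets variationally, for zero hole offset and for equal offsets. They also argued that in a large dot the exciton sits at the boundary, so that its oscillator strength grows as $R^2$. Later numerical work covers disks, including the crossover from type-I to type-II behavior [4], and core-shell structures [5]. Flat junctions have been studied numerically too [6,7], and a critical offset for an interface exciton was found in monolayers [8]. These calculations treat selected parameter values and carry no error bounds.

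Less has been proved. For a large type-I dot one customarily quantizes the center of mass in a sphere of radius $R-d$, where $d$ is a dead-layer width [9]. Frank, Lemm and Simon [10] proved the leading $R^{-2}$ term for a pair between hard walls, with a remainder too large to detect $d$. Pedersen and Hemmer [11] pointed out that the existence of a limiting $d$ needs proof, and settled it for a one-dimensional contact model with equal masses. Binding of a pair to a flat Neumann wall is proved in Ref. [12].

Here we solve the large-radius problem for the model of Ref. [3], with the full Coulomb interaction. Section III gives the phase diagram and the binding energies, together with two bounds valid at every radius. Section IV shows that the $R^2$ law holds in only one of the three regions. Section V is a summary, and the proofs are in the Addendum.

## II. MODEL AND METHOD

Our units are the Rydberg energy and Bohr radius of the bulk exciton. With $a=m_h/(m_e+m_h)$, $b=1-a$ and $\mathbf r=\mathbf r_e-\mathbf r_h$, the Hamiltonian is

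$$H=-a\Delta_e-b\Delta_h-\frac2r+V_e\,\theta(r_e-R)+V_h\,\theta(R-r_h),\tag{1}$$

where $\theta$ is the step function, $V_e>0$ and $V_h\ge0$. The variables of Ref. [3] are $\hat E=bE$, $\hat V=bV$ and $\hat R=R/b$.

Let $E_0$ be the bottom of the spectrum of $H$, and $E_c$ that of the electron alone. As in Ref. [3], the binding energy is

$$E_b=E_c-E_0.\tag{2}$$

The pair can, however, also leave the dot as a whole. By the HVZ theorem [13], the ground state lies below the continuum exactly when

$$E_0<\min(E_c,\,V_e-1).\tag{3}$$

We then say that the dot *binds* the exciton. The one-particle matching condition gives

$$E_c=\frac{a\pi^2}{(R+\lambda)^2}+O(R^{-5}),\qquad \lambda=\sqrt{a/V_e}.\tag{4}$$

We compare the dot with a plane interface. Let $Z$ be the distance of the center of mass from the plane, positive outside, and write $\mathbf r=(\boldsymbol\rho,z)$. The electron is at height $s=Z+az$ and the hole at $t=Z-bz$. At zero momentum along the plane the Hamiltonian, acting in $L^2(dZ\,d^3r)$, is

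$$h=T-1+U,\qquad T=-ab\,\partial_Z^2+h_r+1,\qquad U=V_e\theta(s)+V_h\theta(-t).\tag{5}$$

Here $h_r=-\Delta-2/r$ has ground state $\phi=e^{-r}/\sqrt\pi$ and energy $-1$, so $T\ge0$. We put $E_\infty=\inf\operatorname{spec}h$ and $V_m=\min(V_e,V_h)$. The plane problem has the *mirror symmetry* $(s,t)\to(-t,-s)$, $a\leftrightarrow b$, $V_e\leftrightarrow V_h$.

The method is to split the exact wave function into its 1s component and a remainder. Weighted estimates of Agmon's type [14] confine the remainder to the surface, uniformly in $R$. The 1s component is then matched to the plane solution by the subtraction that Bethe used in effective-range theory [15].

## III. EXCITON BINDING ENERGY

### A. $R=\infty$

Define the critical offset

$$v_a(V)=\inf_u\frac{\langle u,[T+V\theta(s)]u\rangle}{\langle u,\theta(t)u\rangle},\tag{6}$$

and let $v_b$ be the same function with the masses interchanged. It is concave and nondecreasing, and $0<v_a(V)<V$ for all $V>0$. In terms of

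$$\Lambda_\nu(g,V)=\tfrac12\left[g+V-\sqrt{(g+V)^2-4\nu gV}\right]\tag{7}$$

it obeys

$$\Lambda_{1/2}(\tfrac34a,V)\le v_a(V)\le\tfrac{45}{49},\qquad \lim_{V\to\infty}v_a(V)\ge\tfrac34a .\tag{8}$$

For small offsets,

$$v_a(V)=V-\frac{J^2}{ab}V^4+O(V^5),\tag{9}$$

with the constant $J>0$ given in Eq. (A2).

The offset plane thus consists of three disjoint regions:

| Region | Condition | Plane energy |
|---|---|---|
| inner | $V_h\le v_a(V_e)$ | $E_\infty=V_h-1$ |
| outer | $V_e\le v_b(V_h)$ | $E_\infty=V_e-1$ |
| surface | all other offsets | $E_\infty<V_m-1$ |

The surface region contains all points with $V_m>45/49$. It also contains all equal offsets, however small, and reaches the origin in a cusp whose width is of order $V^4$.

In each region the equation $h\Phi=E_\infty\Phi$ has a positive solution. It is unique up to a factor in the class defined in Addendum 3, and behaves as follows.

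- In the surface region $\Phi$ is a bound state, and we take $\|\Phi\|=1$.
- For $V_h<v_a(V_e)$ it grows linearly, and defines a scattering length $d$:
$$\Phi\simeq-(Z+d)\,\phi(r),\qquad Z\to-\infty.\tag{10}$$
- On either critical curve it can be normalized so that $\Phi\to\phi$ far from the plane, on the side where the bulk exciton has the lower energy.

We shall need the coefficients

$$A=\frac12\int\rho^2\left[a^2V_e\,\delta(s)-b^2V_h\,\delta(t)\right]\Phi^2,\qquad B=\int\theta(t)\Phi^2,\qquad B'=\int\theta(-s)\Phi^2 .\tag{11}$$

Here $B$ is used on the inner critical curve and $B'$ on the outer one.

### B. $V_h<v_a(V_e)$

A large dot binds the exciton in its interior, even when the line-up is of type II. The energy is

$$E_0=V_h-1+\frac{ab\,\pi^2}{(R-d)^2}+O(R^{-4}).\tag{12}$$

Thus a limiting dead layer exists and equals the scattering length in (10). Equation (12) holds for type-I offsets, $V_h<0$, as well. This answers the existence question of Ref. [11] for the three-dimensional Coulomb problem with finite offsets.

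With (4) we obtain

$$E_b=1-V_h+\frac{a^2\pi^2}{R^2}-\frac{2a\pi^2(\lambda+bd)}{R^3}+O(R^{-4}).\tag{13}$$

For $V_h=0$ the leading term is the large-radius limit stated in Ref. [3].

If $V_h\le\Lambda_{1/2}(\frac34a,V_e)$, we have in addition, for *every* radius,

$$1-V_h\le E_b\le1-V_h+E_c\le 1-V_h+a\pi^2/R^2.\tag{14}$$

### C. $V_h>v_a(V_e)$, $V_e>v_b(V_h)$

A large dot binds the exciton at its surface, with

$$E_b=|E_\infty|-\frac AR+O(R^{-2}).\tag{15}$$

The two terms of $A$ have a simple origin. Seen from the center of mass, curvature moves the boundary toward the electron by $a^2\rho^2/2R$, and away from the hole by $b^2\rho^2/2R$.

The mirror symmetry reverses the sign of $A$. Hence $A=0$ for equal masses and equal offsets, the type-II case plotted in Ref. [3].

The term does not vanish in general. For any fixed $V_e,V_h\ge1$, we have $A>0$ when $m_e/m_h$ is small enough, and $A<0$ when it is large enough. With a sufficiently heavy hole, a large dot therefore binds more weakly than a plane, and $E_b$ approaches its limit from below.

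### D. $V_e<v_b(V_h)$

No sufficiently large dot binds the exciton. The quantity (2) is then $E_c+1-V_e$, which is positive, but the pair escapes into the barrier. A positive $E_b$ is therefore no guarantee that the exciton is attached to the dot.

Under the explicit condition

$$V_e\le\min\left\{ab,\ \Lambda_{1/4}(\tfrac34b,V_h)\right\},\tag{16}$$

no dot of *any* radius binds the exciton.

### E. Offsets near the critical curves

For a finite dot the transitions take place in a window of width $1/R$. Let $\tau$ be fixed and $R\to\infty$.

If $V_h=v_a(V_e)+\tau/R$, then

$$E_0=V_h-1+\frac{ab\,\xi^2}{R^2}+o(R^{-2}),\qquad \xi\cot\xi=\frac{\tau B-A}{ab}.\tag{17}$$

The second equation has exactly one solution with $-\infty<\xi^2<\pi^2$. As $\tau$ increases, $\xi$ falls from $\pi$ to $0$ and then becomes imaginary.

If $V_e=v_b(V_h)+\tau/R$, a large dot binds the exciton when $\tau B'>A$ and does not when $\tau B'<A$. In the first case

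$$E_0=V_e-1-\frac{ab\,\gamma^2}{R^2}+o(R^{-2}),\qquad \gamma=\frac{\tau B'-A}{ab}.\tag{18}$$

## IV. OSCILLATOR STRENGTHS

For the normalized ground state $\psi$, the oscillator strength is proportional to

$$f_0=\left|\int\psi(\mathbf x,\mathbf x)\,d^3x\right|^2 .\tag{19}$$

Up to a factor that tends to 1 as $R\to\infty$,

$$f_0\simeq\begin{cases}
8R^3/\pi^2 & \text{in case B},\\[1mm]
4\pi R^2\left[\int\Phi(Z,\mathbf 0)\,dZ\right]^2 & \text{in case C},\\[1mm]
\mathcal F(\xi)\,R^3 & \text{in the window (17)},\\[1mm]
8(1+\gamma)^2\gamma^{-3}R^3 & \text{in the window (18)},
\end{cases}\tag{20}$$

where

$$\mathcal F(\xi)=4\,\frac{\left(\int_0^1x\sin\xi x\,dx\right)^2}{\int_0^1\sin^2\xi x\,dx}=\frac{16(\sin\xi-\xi\cos\xi)^2}{\xi^3(2\xi-\sin2\xi)}.\tag{21}$$

The second line proves the $R^2$ law of Ref. [3] throughout the surface region, with a strictly positive constant. The first line is the weak-confinement value familiar from type-I dots [9].

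The passage between these two laws is not monotonic. By the Schwarz inequality, $\mathcal F$ is largest at $\xi=0$, where it equals $4/3$. Raising the hole offset from zero therefore first *enhances* the oscillator strength of a large dot, by a factor that tends to $\pi^2/6$ for all masses and all $V_e$. At that point the center-of-mass wave function is flat across the dot. Beyond it, $f_0$ drops to order $R^2$.

## V. SUMMARY

For the model of Ref. [3] we have classified the large-dot ground state for all finite offsets and masses. We have also derived the size laws for the binding energy and the overlap, including both critical windows.

The constants $v_a$, $E_\infty$, $d$, $A$, $B$, $B'$ and $J$ are fixed by the plane problem, and we have not evaluated them numerically. We do not decide binding at the single value $\tau B'=A$. At intermediate radii our results are limited to (14) and (16).

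## Addendum

We write $Q[u]=\langle u,Qu\rangle$. The letters $c,C$ denote positive constants independent of $R$. We use the following standard facts for Coulomb plus bounded potentials [13,16]:

- Weak solutions are continuous, and a nonzero nonnegative solution is strictly positive.
- An eigenvalue at the bottom of the spectrum is simple and has a positive eigenfunction.
- Eigenfunctions below the continuum decay exponentially, pointwise.

### 1. Derivation of Eqs. (8), (14) and (16): Explicit bounds

Suppose $\int_{\mathcal D}\phi^2\ge\nu$ for a set $\mathcal D\subset\mathbb R^3$. The hydrogen gap gives $h_r+1\ge\frac34(1-|\phi\rangle\langle\phi|)$. Diagonalizing on the span of $1_{\mathcal D}\phi$ and $(1-1_{\mathcal D})\phi$, we find

$$\alpha(h_r+1)+V1_{\mathcal D}\ge\Lambda_\nu(\tfrac34\alpha,V)\qquad(\alpha>0).\tag{A1}$$

Since $a+b=1$, the free-pair operator measured from $-1$ is the sum of two nonnegative terms,

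$$a(-\Delta_e-2/r+1)+b(-\Delta_h-2/r+1).$$

The same holds for $T$.

**Lower bounds in (8).** Keep the first term and fix the hole at $t>0$. Then $\theta(s)\ge\theta(z)$, and (A1) with $\nu=\frac12$ gives the first bound.

As $V\to\infty$, the lowest energy of $h_r+(V/a)\theta(z)$ tends to the hard-wall value $-\frac14$ [17]. Indeed, weak $H^1$ limits of its ground states vanish for $z>0$, and the Coulomb term is weakly continuous. This gives the bound $\frac34a$.

**Upper bound in (8).** Take $u=|s|\,t\,e^{-\beta r}$ for $s<0<t$, and zero elsewhere. This is a special case of the plane trial function of Ref. [3].

The kinetic operator annihilates $st$, so the kinetic energy is $\beta^2$. Integration over $Z$ and the angles leaves the weight $r^7e^{-2\beta r}$, so $\langle1/r\rangle=2\beta/7$. The choice $\beta=2/7$ gives $E_\infty\le-4/49$ for all offsets. At $V_h=v_a(V_e)$ we have $h\ge V_h-1$, whence $v_a\le45/49$.

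**Equation (14).** If the hole is outside the dot, so is a half-space whose boundary passes through the hole. Hence

$$H+1\ge\Lambda_{1/2}(\tfrac34a,V_e)\,\theta(r_h-R)+V_h\,\theta(R-r_h)\ge V_h .$$

Conversely, trial functions $\varphi(\mathbf r_e)\phi(r)$ give $E_0\le E_c-1+V_h$. Finally, $E_c$ is at most its hard-wall value $a\pi^2/R^2$.

**Equation (16).** We must show $H\ge V_e-1$.

For $R\le\frac32$, drop $h_r+1$ and the hole offset, and fix $\mathbf r$. What remains is a spherical well of depth $V_e$ for the center of mass. It has no bound state, because $V_eR^2\le\frac94ab<\frac{\pi^2}4ab$.

For $R\ge\frac32$, keep the second term of the splitting and fix the electron inside the dot. The weight of $\phi^2$ in the dot is a convolution of two symmetric decreasing functions, so it is least when $r_e=R$. There it equals

$$\tfrac12\left\langle(1-r/2R)_+\right\rangle\ge\tfrac12-\tfrac3{8R}\ge\tfrac14 .$$

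Now apply (A1) with $\nu=\frac14$.

### 2. Derivation of Eq. (9): Small offsets

Put $\omega=\theta(s)-\theta(t)$ and $Q=T+V\omega+\delta\,\theta(t)$, with $0\le\delta\le V$. Then $Q\ge0$ exactly when $V-\delta\le v_a(V)$.

Write $u=f(Z)\phi+w$, with $w\perp\phi$ at each $Z$. Then $T[u]=ab\|f'\|^2+T[w]$ and $T[w]\ge\frac34\|w\|^2$. Since $|f(Z)-f(0)|^2\le|Z|\,\|f'\|^2$,

$$\int_{r\ge|Z|}\left(u-f(0)\phi\right)^2\le C\,T[u].$$

Both $\omega$ and $\theta(t)-\theta(Z)$ vanish for $r<|Z|$. Moreover $\int\omega\,dZ=z$, so $\int\omega\phi^2=0$. The function

$$\Omega(Z)=\int_{-\infty}^Z dZ'\int d^3r\,\omega\phi^2$$

therefore decays exponentially in both directions. Expanding about $f(0)\phi$ and integrating by parts gives, uniformly in $u$,

$$Q[u]=(1+O(V))\,T[u]+2Vf(0)\Big[\langle\omega\phi,w\rangle-\int\Omega f'\Big]+\delta\int_0^\infty f^2+O(\delta)f(0)^2 .$$

For small $V$ this is nonnegative if $f(0)=0$, so take $f(0)=1$.

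Complete the squares in $w$ and in $f'$. This produces the term $-JV^2(1+O(V))$, where

$$J=\left\langle(\omega\phi)_\perp,T^{-1}(\omega\phi)_\perp\right\rangle+\frac1{ab}\int\Omega^2\,dZ>0\tag{A2}$$

and $\perp$ denotes the part orthogonal to $\phi$ at each $Z$.

It also shifts $f$ by an $O(V)$ multiple of $\int_Z^\infty\Omega$. The shift changes $f(0)$ by $O(V)$, and $\delta\int_0^\infty f^2$ by a factor $1+O(V)$ and a term $O(\delta V)$. The remaining minimization gives zero on $Z<0$ and $\sqrt{ab\,\delta}\,(1+O(V))$ on $Z>0$. Thus

$$\inf_{f(0)=1}Q[u]=\sqrt{ab\,\delta}\,(1+O(V))-JV^2(1+O(V))+O(\delta).$$

For large enough $C$ this has opposite signs at $\delta=J^2V^4(1\pm CV)/ab$. Since $Q$ increases with $\delta$, Eq. (9) follows.

By (6), $v_a$ is an infimum of nonnegative, nondecreasing affine functions. It is therefore concave and nondecreasing, and $v_a(V)/V$ is nonincreasing. With (9) this gives $v_a(V)<V$ for all $V>0$.

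A distant bulk exciton shows that $E_\infty\le V_m-1$. The table in Sec. III A now follows from (6) and the mirror symmetry.

### 3. Decay estimates

A bound ground state $\psi$ is invariant under joint rotations of the two particles. Take the $z$ axis along the center of mass $\mathbf X$, and set $Z=X-R$ and $u=\sqrt{4\pi}X\psi$. The angular momentum of the center of mass is opposite to the relative one. With $\mathbf L=\mathbf r\times\nabla$, the energy is therefore

$$\mathcal E_R[u]=\int\Big[ab(\partial_Zu)^2+\frac{ab}{X^2}|\mathbf Lu|^2+|\nabla u|^2+\Big(U_R-\frac2r\Big)u^2\Big]dZ\,d^3r .$$

Here $u$ is real, axially symmetric and zero for $Z\le-R$, and any such function of finite energy is a trial function. The offset potential $U_R$ is evaluated at

$$r_e^2=(R+s)^2+a^2\rho^2,\qquad r_h^2=(R+t)^2+b^2\rho^2 .$$

We include $R=\infty$, meaning the form of $h$. Axial symmetry does not change its infimum, since other sectors only add a centrifugal term.

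Let $V_0(Z)=V_e\theta(Z)+V_h\theta(-Z)$. Each particle is within a distance $r$ of the center of mass, so $\tilde U=U_R-V_0$ vanishes for $r<|Z|$.

Call a solution $u=f\phi+w$ at energy $E$ *admissible* if $w$ lies in the form domain and $f$ grows at most polynomially. Assume

$$-1\le E\le\min\left(-\tfrac1{16},\,V_m-\tfrac12\right).$$

This covers all energies $E\ge-1$ near $E_\infty$, because $4/49>1/16$. The constants below are uniform in $E$ and locally uniform in the offsets.

**Coercivity.** Let $\Pi$ project on the first four hydrogen shells. It has finite rank, so $1_{r<\ell}\ge\Pi-o(1)$ as $\ell\to\infty$. Since $h_r\ge-\Pi-\frac1{25}$, for a large fixed $\ell$ we have

$$h_r+U_R-E\ge\tfrac1{50}-1_{r<\ell}.\tag{A3}$$

For $|Z|\ge\ell$ we also have $U_R\ge V_m1_{r<\ell}$. On functions orthogonal to $\phi$ this gives

$$h_r+U_R-E\ge\left(V_m-\tfrac14-E\right)\Pi+\left(-\tfrac1{25}-E\right)(1-\Pi)-o(1)\ge\tfrac1{50}.$$

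Mix these bounds with a small multiple of $h_r\ge-\frac12\Delta-2$. For $w\perp\phi$ the result is

$$(\mathcal E_R-E)[w]\ge c\|w\|_{H^1}^2-\int_{\mathcal B}w^2,\qquad \mathcal B=\{|Z|<\ell,\ r<\ell\}.\tag{A4}$$

**Weighted bounds.** Measure the size of $u$ near the surface by

$$n(u)^2=\int e^{-|Z|}f^2\,dZ+\int_{\mathcal B}w^2 .$$

Projecting the Schrödinger equation on $\phi$ gives

$$-abf''+(V_0-1-E)f=j,\qquad j=-\int\phi\,\tilde Uu\,d^3r .\tag{A5}$$

The remainder $w$ solves the Schrödinger equation with the source $G=-j\phi-\tilde Uf\phi$. We claim that, for some $\kappa>0$,

$$\|e^{\kappa(|Z|+r)}w\|_{H^1}+\|e^{\kappa|Z|}j\|\le C\,n(u).\tag{A6}$$

Let $g$ be bounded, depend only on $Z$ or only on $r$, and have slope at most $2\kappa$. Testing the equation for $w$ with $e^{2g}w$ gives

$$(\mathcal E_R-E)[e^gw]\le4\kappa^2\|e^gw\|^2+\langle e^gG,e^gw\rangle .$$

The support of $\tilde U$ implies $\|e^{r/8}\tilde U\phi\|_{L^2(d^3r)}\le Ce^{-3|Z|/4}$.

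First take $g=2\kappa\min(|Z|,N)$. Then $e^gw\perp\phi$, so $j$ drops out and (A4) applies. For small $\kappa$, letting $N\to\infty$ gives $\|e^{2\kappa|Z|}w\|_{H^1}\le Cn$. The bound on $j$ follows, and so does $\|e^{r/8}G\|\le Cn$.

Next take $g=2\kappa\min(r,N)$ and use (A3), mixed with the gradient bound as before. This gives $\|e^{2\kappa r}w\|_{H^1}\le C(n+\|w\|)\le Cn$. The two bounds together prove (A6).

### 4. The limit $R\to\infty$

Consider a sequence of admissible solutions with $n(u)=1$. Let $R\to\infty$ (or $R=\infty$), let the offsets converge, and let $E\to E_\infty$.

Call the side $Z<0$ or $Z>0$ *open* if $V_0-1=E_\infty$ there in the limit, and *closed* otherwise. By the table, at most one side is open. Equations (A5) and (A6) bound $f(0)$ and $f'(0)$.

On a closed side, $f$ vanishes at $-R$ or is polynomially bounded. Variation of constants then gives $|f|+|f'|\le Ce^{-\kappa|Z|}$, after reducing $\kappa$ if necessary.

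On an open side write $E=V_0-1+abk^2$, where $k\to0$ is real or imaginary. Integrating $j$ from the far end gives a function $S$ with

$$S''=-k^2S,\qquad |f-S|+|f'-S'|\le Ce^{-\kappa|Z|}.\tag{A7}$$

The values $S(0)$ and $S'(0)$ are bounded. Inside a finite dot, $S\propto\sin(kX)/k$. For a bound state with an infinite open side, $S\propto e^{-|k||Z|}$. For a plane solution at $E_\infty$, $S$ is a linear function $P=p+qZ$.

**Convergence.** Along a subsequence, $w$ converges weakly in the norm (A6), and $f$ converges locally uniformly. Also $U_R\to U$ almost everywhere, and the $\mathbf L$ term vanishes against compactly supported test functions. The limit $\Phi$ is thus an admissible solution of $h\Phi=E_\infty\Phi$.

Rellich's theorem and dominated convergence give $n(\Phi)=1$. If $u>0$, then $\Phi>0$. On an open side,

$$S(0)\to p,\qquad S'(0)\to q.\tag{A8}$$

**The curvature perturbation.** Let $D_R=U_R-U$ for $Z>-R$, at the same offsets, and $D_R=0$ otherwise. It vanishes for $r<|Z|$.

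Its electron part equals $V_e$ on the set where $s\le0$ but $r_e>R$. On this set $|s|\le2r^2/R$. Indeed, if $s\ge-R$, then $|s|R\le R^2-(R+s)^2<r^2$. If $s<-R$, then $X>0$ forces $r>R$ and $|s|\le R+r$. The hole part equals $-V_h$ on the analogous set.

With $m_u(\mathbf r)=\sup_{|Z|\le r}|u|$, it follows that

$$\int|D_R\,u_1u_2|\le\frac CR\int r^2m_{u_1}m_{u_2}\,d^3r.\tag{A9}$$

We have $\sup_Zu^2\le2\|u\|_{L^2(dZ)}\|\partial_Zu\|_{L^2(dZ)}$. Applying this to $w$, and using the bounds on $f$, shows that $\|e^{\kappa r}m_u\|$ is bounded along our sequences.

Let $\chi(Z/R)$ be a smooth cutoff, equal to 1 for $|Z|<R/4$ and to 0 for $|Z|>R/2$. If $u\to\Phi$ as above, then

$$R\int\chi D_R\Phi u\to A,\tag{A10}$$

with $A$ evaluated for this $\Phi$. To see this, note that by (A9) the region $r>N$ contributes uniformly little for large $N$.

For $r\le N$, the two parts of $D_R$ occupy $Z$ intervals of lengths $a^2\rho^2/2R$ and $b^2\rho^2/2R$, up to $O(r^4/R^3)$. They end at $s=0$ and $t=0$. On them $u$ differs from its trace by $O(R^{-1/2})$ in $L^2(d^3r)$, and the traces converge weakly. This proves (A10).

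**Ground states.** Compactly supported trial functions give $\limsup E_0\le E_\infty$. In the inner and surface regions $E_\infty<\min(0,V_e-1)$, so (3) holds for large $R$.

For a normalized bound ground state in any region, (A6) bounds $\|r^2u\|$. Then (A9) gives $E_0\ge E_\infty-C/R$. Both energies are Lipschitz in the offsets. Bound ground states therefore form sequences of the kind just considered.

### 5. Derivation of Eq. (10): The plane solution

Addendum 4 supplies a positive admissible $\Phi$ in the inner and surface regions, and the mirror symmetry supplies one in the outer region. In the surface region both sides are closed, so $\Phi$ is the unique ground state. It remains to treat the inner region.

**A nonzero solution has $(p,q)\ne(0,0)$.** Otherwise it decays exponentially at the rate $\kappa$. It is then a ground state and may be taken positive.

Let $\phi_N>0$ be the ground state of $h_r+(\sup U)1_{r>N}$, with energy $-1+ab\eta^2$. Then $\eta\to0$ as $N\to\infty$, and we choose $N$ so that $\eta<\kappa$.

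For $Z<-N$ we have $U-V_0\le(\sup U)1_{r>N}$. The positive function $F(Z)=\int\phi_N\Phi\,d^3r$ therefore obeys $F''\le\eta^2F$ there. The maximum principle gives $F(Z)\ge F(-N)e^{\eta(Z+N)}$, which contradicts the decay rate $\kappa$.

**Uniqueness.** For two admissible solutions, $\int(\Phi_1\partial_Z\Phi_2-\Phi_2\partial_Z\Phi_1)\,d^3r$ is independent of $Z$. It vanishes, since the outer side is closed. Thus $p_1q_2=p_2q_1$, and by the preceding step the solutions are proportional.

**The slope $q$ vanishes exactly on the critical curve.** If $q=0$, then as the cutoff is removed,

$$(h-V_h+1)[\chi\Phi]=ab\int(\partial_Z\chi)^2\Phi^2\to0 ,$$

while $\int\theta(t)\chi^2\Phi^2$ has a positive limit. By (6), $v_a(V_e)\le V_h$, so equality holds.

Conversely, let $V_h\downarrow v_a(V_e)$ through the surface region. The plane ground states satisfy $S'(0)=|k|S(0)\to0$, so $q=0$ by (A8).

Below the curve we thus have $q\neq0$, and (10) holds with $d=p/q$. Since limits are unique, we may from now on rescale $u$ so that it converges to $\Phi$ as normalized in Sec. III A.

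### 6. Derivation of Eq. (15): The surface exciton

In the surface region $V_0-1-E_\infty\ge c$. For any $u=f\phi+w$,

$$(h-E_\infty)[u]=\int\left[abf'^2+(V_0-1-E_\infty)f^2\right]dZ+\int\tilde U(f^2\phi^2+2f\phi w)+(h-E_\infty)[w].$$

By (A4) this is at least $c\|u\|_{H^1}^2-Cn(u)^2$. The seminorm $n$ is compact on $H^1$, so $E_\infty$ is isolated. Hence $(h-E_\infty)[g]\ge c\|g\|_{H^1}^2$ for $g\perp\Phi$.

The trial function $\chi\Phi$ gives

$$E_0-E_\infty\le\int D_R\Phi^2+CR^{-2}.$$

For the reverse inequality, scale the true ground state so that $\chi u=\Phi+g$ with $g\perp\Phi$. The quantity $(\mathcal E_R-E_0)[\chi u]=ab\|u\,\partial_Z\chi\|^2$ is exponentially small. Drop the nonnegative $\mathbf L$ term and apply (A9) to $D_R(\Phi+\chi u)g$. This yields

$$(E_0-E_\infty)(1+\|g\|^2)\ge\int D_R\Phi^2+c\|g\|_{H^1}^2-\frac CR\|g\|_{H^1}-Ce^{-cR}.$$

Since $E_0\to E_\infty$, completing the square gives $E_0-E_\infty\ge\int D_R\Phi^2-CR^{-2}$.

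By Hardy's inequality $\Phi\in H^2$, so $\sup_Z|\partial_Z\Phi|\in L^2(d^3r)$. Replacing $\Phi^2$ by its trace on the two thin intervals therefore costs at most

$$CR^{-2}\int r^4\sup_Z|\Phi|\,\Big(\sup_Z|\Phi|+\sup_Z|\partial_Z\Phi|\Big)d^3r=O(R^{-2}).$$

The contribution of $r>R/2$ is exponentially small. Thus $E_0=E_\infty+A/R+O(R^{-2})$, and (15) follows from (4).

**The sign of $A$.** Fix $V_e,V_h\ge1$ and let $b\to0$. All constants in this argument are independent of $b$.

The kinetic operator $K=-a\partial_s^2-b\partial_t^2-\Delta_\rho$ obeys $K[\Phi]\le C$, so $\|\partial_Z\Phi\|\le Cb^{-1/2}$. The radial weight of Addendum 3, applied to $\Phi$ itself with (A3), gives $\|r^2\Phi\|\le C$. The hole term of $A$ is therefore $O(b^{3/2})$. We show that the electron term stays above a positive constant.

Take a smooth partition $\eta_1^2+\eta_2^2+\eta_3^2=1$ in $s$ and $r$, with gradients $O(1/N)$ and supports in

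$$\{r\le2N,\ |s|\le3N\},\qquad\{r\ge N\},\qquad\{r\le2N\le|s|\}.$$

On these sets $h$ is at least $-1$, $-2/N$ and $0$, respectively. (On the third set both particles are on the same side.) The localization error is $O(N^{-2})$ and $E_\infty\le-4/49$. For a large fixed $N$, the function $\Phi_1=\eta_1\Phi$ thus has $\|\Phi_1\|\ge c$ and $K[\Phi_1]\le C$. Jensen's inequality gives $\langle\Phi_1,e^{-K}\Phi_1\rangle\ge c$.

On the cylinder $|s|,\rho\le3N$, the heat kernel in $(s,\boldsymbol\rho)$ is bounded above and below. There $e^{-K}\Phi_1$ is comparable to

$$m(t)=e^{b\partial_t^2}\int\Phi_1\,ds\,d^2\rho ,$$

and consequently $\|m\|\ge c$. The Feynman-Kac formula gives, on the cylinder,

$$\Phi=e^{E_\infty-h}\Phi\ge e^{-1-V_e-V_h}e^{-K}\Phi_1\ge c\,m(t).$$

Hence $\int\rho^2\delta(s)\Phi^2\ge c$, and $A>0$ for small $b$. The mirror symmetry gives $A<0$ for small $a$.

### 7. Derivation of Eqs. (12), (17) and (18): Matching

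**Inner side open.** Let $V_h$ exceed its limiting value by $\tau/R$, with $\tau=0$ in case B. Test the equation for $u$ with $\chi\Phi$, test that for $\Phi$ with $\chi u$, and subtract:

$$ab\int\partial_Z\chi\,(\Phi\,\partial_Zu-u\,\partial_Z\Phi)+\int\chi\Big[D_R-\frac\tau R\theta(t)-abk^2\Big]\Phi u=O(R^{-2}).$$

The right side is the $\mathbf L$ term, estimated by $\mathbf L\phi=0$ and (A6).

By (A6), (A7) and an integration by parts, the first integral equals

$$pS'(0)-qS(0)+k^2\int_{-\infty}^0\chi PS\,dZ+O(e^{-cR}).$$

Also $\int\chi\Phi u=\int_{-\infty}^0\chi PS\,dZ+O(1)$. The two large integrals cancel, leaving

$$ab\,[pS'(0)-qS(0)]=\frac\tau R\int\chi\theta(t)\Phi u-\int\chi D_R\Phi u+O(|k|^2+R^{-2}).\tag{A11}$$

For real $k$ we have $\limsup kR\le\pi$. Otherwise $S$, whose amplitude is bounded below by (A8), would be less than $-c$ at a distance of order $R$ from the surface. This contradicts (A7) and $f>0$.

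*Case B.* By (A8), $\tan(kR)/k=S(0)/S'(0)\to d$. This ratio would diverge if $k$ were imaginary or zero, or if $kR<\pi/2$. Hence $k$ is real and $kR\to\pi$.

Equation (A11) now gives $\tan kR=k\,[d+O(1/R)]$, so that $k=\pi/(R-d)+O(R^{-3})$. This proves (12).

For $V_h<0$, subtract $V_h$ from the potentials and energies. The offset potential is again nonnegative and vanishes when both particles are inside. The same proof then applies with $V_m=0$.

*The inner window.* Here $p=1$ and $q=0$. Multiply (A11) by $R/S(0)$ and use (A10):

$$ab\,kR\cot kR=\tau B-A+o(1)+O(R|k|^2).$$

For imaginary $k$ the left side is at least $ab|k|R$, while $R|k|^2=o(|k|R)$. Thus $kR$ is bounded in all cases, and the last error tends to zero. The function $\xi\cot\xi$ is strictly decreasing in $\xi^2$ and maps $(-\infty,\pi^2)$ onto $\mathbb R$. This proves (17).

**Outer side open.** Suppose bound states exist along a sequence $R\to\infty$. Then $S'(0)=-|k|S(0)\to0$, so $q=0$. By the mirror image of Addendum 5, this is impossible for $V_e<v_b(V_h)$. This proves the first statement of Sec. III D.

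In the outer window, the subtraction leading to (A11) gives

$$ab\,|k|R\,(1+O(|k|))=\tau B'-A+o(1).$$

This excludes binding for $\tau B'<A$, and gives (18) whenever a bound state exists.

For existence, take the trial function $\eta(Z/R)\Phi$. Here $\eta$ is smooth, has compact support in $(-\frac12,\infty)$, and equals 1 near zero. Then

$$R\,(\mathcal E_R-V_e+1)[\eta\Phi]\to ab\int_0^\infty\eta'(x)^2\,dx+A-\tau B' .$$

The integral can be made arbitrarily small, so (3) holds for large $R$ if $\tau B'>A$.

### 8. Derivation of Eq. (20): The overlap

Let $M(\mathbf r)=\int\psi\,d^3X$. Integrating the Schrödinger equation over $\mathbf X$ gives

$$(1-\Delta)M=\int(E_0+1+2/r-U_R)\,\psi\,d^3X .$$

The right side is in $L^2$ by Hardy's inequality. We may thus evaluate $M(\mathbf 0)$ with the kernel $Y=e^{-r}/4\pi r$:

$$f_0=\frac{4\pi}{\|u\|^2}\Big(\int X\,y\,dZ\Big)^2,\qquad y(Z)=\int Y\,(E_0+1+2/r-U_R)\,u\,d^3r .\tag{A12}$$

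Again by Hardy's inequality, $y(Z)$ is a bounded linear functional of $u(Z,\cdot)\in H^1(\mathbb R^3)$.

In the surface region, $u\to\Phi$ weakly in an exponentially weighted $H^1$ norm, and hence strongly in $L^2$. Therefore

$$\frac1R\int Xy\,dZ\to\int Y\,(E_\infty+1+2/r-U)\,\Phi=\int\Phi(Z,\mathbf 0)\,dZ>0 .$$

The equality is the same kernel identity for the plane. This proves the second line of (20).

If one side is open, use $\int Y(2/r)\phi\,d^3r=\phi(0)=\pi^{-1/2}$. Equations (A6) and (A7) give

$$\int Xy\,dZ=\frac{1+O(|k|^2)}{\sqrt\pi}\int XS\,dZ+O(R),\qquad \|u\|^2=\int S^2\,dZ+O(1).$$

The integrals on the right run over the open side. By Addendum 7 they are at least of order $R^2$ and $R$, respectively. Hence

$$f_0\simeq4\,\Big(\int XS\,dZ\Big)^2\Big/\int S^2\,dZ .$$

Inside the dot $S\propto\sin kX$, with $(kR)^2\to\pi^2$ or $\xi^2$. Outside it $S\propto e^{-|k|Z}$, with $|k|R\to\gamma$. Inserting these forms gives the other three lines of (20).
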